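\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uG}{\underline{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ov}{\overline}
\newcommand{\hf}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
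\DeclareMathOperator{\vol}{vol}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[pro]{Definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\title[Branching laws from a tube domain to its cone]
{Branching laws from a tube domain to its cone\\ for all unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose an arbitrary unitary representation of the universal cover of the
automorphism group of a symmetric tube domain $V\oplus i\Omega$ under the
connected linear automorphism group of $\Omega$. The spectrum and the
multiplicities are given in terms of the little group representations attached
to the orbits in $V$. The cases treated include every unitary highest weight
representation, scalar or vector valued, singular or not. For these we compute
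the multiplicities from the Harish-Chandra module and give an intertwining
operator by convergent integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_\Omega=V\oplus i\Omega$ be an irreducible symmetric tube domain of rank
$r\geq2$, and let $\uG$ be the universal cover of its connected automorphism
group. The linear automorphisms of the cone $\Omega$ define a connected
symmetric subgroup $G$ of $\uG$. Locally, $(\uG,G)$ is one of the pairs
\begin{gather*}
(Sp(2r,\R),GL(r,\R)),\quad (SU(r,r),SL(r,\C)\times\R_+),\quad
(SO^*(4r),GL(r,\mathbb H)),\\
(E_{7(-25)},E_{6(-26)}\times\R_+),\quad (SO(2,d+2),SO(1,d+1)\times\R_+).
\end{gather*}
The degree of the Jordan algebra $V$ is $1,2,4,8$ and $d$ respectively.

The restriction to $G$ has mostly been studied for highest weight
representations of scalar type, which are parametrised by the Wallach set
\cite{VR}. For large parameters it is found by diagonalising the Berezin
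transform \cite{DP,Zh}. Y.~Neretin \cite{Ne} continued such formulas
analytically for the classical groups, and H.~Sepp\"anen \cite{Se} treated the
minimal representations of $Sp(2r,\R)$ and $SU(r,r)$. Our starting point is the
theorem of S.~Merigon and H.~Sepp\"anen \cite{MS}, valid for every tube domain:
the representation at the $l$-th discrete Wallach point restricts to a
multiplicity free direct integral of spherical representations, with $l$
continuous parameters.

Here we remove all hypotheses on the representation. Let $\Pi$ be a unitary
representation of $\uG$. Diagonalising the translations by $V$ attaches to each
signature $(p,q)$ with $l=p+q\leq r$ a unitary representation $\sigma_{p,q}$ of
a little group, such as $O(p,q)$, $U(p,q)$, $Sp(p,q)$ or $F_{4(-20)}$. In
\cite{MS} there is one signature, the little group is compact and
$\sigma_{p,q}$ is trivial. In general $\sigma_{p,q}$ is infinite dimensional and
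need not be tempered. Our main result, Theorem~\ref{T:main}, is the irreducible
decomposition
\[
\Pi|_G\simeq\bigoplus_{p+q\leq r}\Ind_{Q_{p+q}}^G
\bigl(\cA(\sigma_{p,q})\oplus\cS(\sigma_{p,q})\bigr).
\]
The parabolic subgroup $Q_l$ acts through the group $L_l$ of a cone of rank $l$.
The term $\cA(\sigma)$ is an integral against the Plancherel measure of $L_l$,
and a principal series occurs in it with a multiplicity that can be read off
from the restriction of $\sigma$ to a compact group. The term $\cS(\sigma)$ is
singular with respect to this measure, and we determine it completely. For
$l=2$ it comes from the non-tempered spectrum of $\sigma$ and consists of
explicit chains of Langlands quotients. For $l\geq3$ it depends only on the
finite dimensional subrepresentations of $\sigma$. If $\Pi$ is any unitary
highest weight representation, the singular term is absent. In that case
Theorem~\ref{T:hw} gives the multiplicities, the intertwining operator and the
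Plancherel measure.

The reduction to the groups $L_l$ follows R.~Howe's theory of rank \cite{Ho}.
What remains is a Plancherel problem for a symmetric space with coefficients in
an arbitrary unitary representation. For trivial coefficients it is covered by
the theorem of P.~Delorme \cite{De} and of E.~van den Ban and H.~Schlichtkrull
\cite{BS} (see also \cite{BH}), which we quote. For coefficients with fast decay
we use the method of Y.~Sakellaridis and A.~Venkatesh for strongly tempered
spaces \cite[\S6.2]{SV}. Two cases escape both methods. The first is $l=2$,
where we use differential symmetry breaking operators in the spirit of
\cite{KS}; the answer may be compared with the results of \cite{MO} on the
reciprocal problem of restriction. The second concerns $Sp(p,q)$ and
$F_{4(-20)}$, where the decay can be exactly at the limit of convergence. There
we compare a horospherical transform with Knapp--Stein operators. The principle
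of reading a spectrum at infinity is J.~Bernstein's, see \cite{SV,DKKS}.

Section~2 introduces the little groups and Section~3 estimates their matrix
coefficients. Sections~4, 5 and~6 treat fast decay, rank two and critical
decay. The branching law is stated and proved in Section~7. The facts that we
use about Lorentz groups are collected in the appendix.

\section{Jordan algebras and little groups}

Our reference for Jordan algebras is \cite{FK}. Fix a Jordan frame
$c_1,\dots,c_r$ of $V$, with Peirce spaces $V_{ij}$ of dimension $d$ for
$i\neq j$. Put $e_l=c_1+\dots+c_l$ and $e=e_r$, and let
$V=V^{(l)}\oplus V_{1/2}\oplus V_0$ be the Peirce decomposition for $e_l$.
Hilbert spaces are separable, induction is normalised, and $\pi^\infty$ is the
space of smooth vectors of $\pi$. For a Lie group $P$ we put
$\Delta_P=|\det\Ad|$.

We identify $x\in V$ with the character $\chi_x=e^{i(\cdot|x)}$ of the
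translation group. Unless otherwise stated, $G$ acts on $V$ through its action
on characters. The orbits are represented by the points
\[
e_{p,q}=c_1+\dots+c_p-c_{p+1}-\dots-c_{p+q},\qquad p+q\leq r,
\]
whose stabilisers we denote by $G_{p,q}$. By Mackey's theorem, a unitary
representation $\Pi$ of $\uG$ determines unitary representations $\sigma_{p,q}$
of $G_{p,q}$ such that
\begin{equation}\label{E:mackey}
\Pi|_{G\ltimes V}\simeq\bigoplus_{p+q\leq r}
\Ind_{G_{p,q}\ltimes V}^{G\ltimes V}(\sigma_{p,q}\otimes\chi_{e_{p,q}}).
\end{equation}

Let $l=p+q$. The stabiliser $Q_l$ of $V^{(l)}$ is a parabolic subgroup of $G$
containing $G_{p,q}$. Let $G_0$ be the subgroup generated by the exponentials of
the multiplications by elements of $V_0$, and let $R_l$ be its product with the
unipotent radical of $Q_l$. Set
\[
L_l=Q_l/R_l,\qquad H_{p,q}=G_{p,q}/R_l.
\]

\begin{lem}\label{L:rank}
\begin{enumerate}[(i)]
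\item The representation $\sigma_{p,q}$ factors through $H_{p,q}$.
\item The sum of the terms with $p+q=l$ in \eqref{E:mackey} is $\uG$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
By the Mautner phenomenon \cite{Mo}, a vector fixed by $V$ is fixed by $\uG$.
This settles $l=0$. For $l=r$, (i) is empty and (ii) follows from the other
cases. Let $0<l<r$, and let $\ov U$ be the unipotent radical opposite to that of
$Q_l$. An element of $V$ whose component $\xi\in V^{(l)}$ is invertible can be
written uniquely as $u(\xi+y)$ with $u\in\ov U$, $y\in V_0$, and its rank is
$l+\operatorname{rk}y$. Such elements have full measure in each orbit of
rank~$l$.

The simply connected conformal group $\uG_0$ of $V_0$ normalises the two-step
nilpotent group $\ov U\ltimes(V^{(l)}\oplus V_{1/2})$ and commutes with its
centre $V^{(l)}$. Disintegrate $\Pi$ over the characters of this centre. By the
Stone--von Neumann theorem, the fibre at an invertible $\xi$ is
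$\omega_\xi\otimes\varrho_\xi$, where $\omega_\xi$ is an oscillator
representation and $\varrho_\xi$ is a representation of $\uG_0$ alone. In the
Schr\"odinger model $\omega_\xi=L^2(\ov U)$, the group $V$ acts at the point $u$
by $\chi_{u\xi}$, and $G_0$ acts by normalised conjugation. Thus $y$ is the
spectral variable of $\varrho_\xi|_{V_0}$, and the rank $l$ part of the fibre is
\[
\omega_\xi\otimes\varrho_\xi^{V_0}=\omega_\xi\otimes\varrho_\xi^{\uG_0}.
\]
This proves (ii), because $\uG_0$, $G$ and $V$ generate $\uG$. It also shows
that $G_0$ acts on this part by normalised conjugation only. In the model
\eqref{E:mackey} it acts by normalised conjugation tensored with a conjugate of
$\sigma_{p,q}$. Hence $\sigma_{p,q}$ is trivial on $G_0$. Since some element of
$G_0$ contracts the unipotent radical of $Q_l$, we obtain (i).
\end{proof}

Induction in stages now gives
\begin{equation}\label{E:stages}
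\Pi|_G\simeq\bigoplus_{p+q\leq r}\Ind_{Q_{p+q}}^G
\Ind_{H_{p,q}}^{L_{p+q}}\sigma_{p,q}.
\end{equation}

From now on we fix $(p,q)$ and write $L=L_l$, $H=H_{p,q}$. The group $L$ acts on
$V^{(l)}$ with compact kernel, and $X=L/H$ is the open orbit of signature
$(p,q)$. Let $K$ be the stabiliser of $e_l$ in $L$, and $M$ the subgroup fixing
each of $c_1,\dots,c_l$. Let $\fa$ be spanned by the elements $Y_1,\dots,Y_l$ of
$\fl$ that act as multiplication by $c_1,\dots,c_l$.

If $d=1$, then $L$ is $GL(l,\R)$ for $l<r$ and $GL^+(r,\R)$ for $l=r$, and
$H=L\cap O(p,q)$. If $d\geq2$ and $l\geq2$, then $L=L'C\times\R_+$ and $H=H'C$,
where $C$ is compact and commutes with $L'$. For $pq\neq0$ the pair $(L',H')$ is
\[
(\Spin(1,d+1),\Spin(1,d))\quad\text{if }l=2,
\]
and if $l\geq3$ it is one of
\[
(SL(l,\C),SU(p,q)),\quad(SL(l,\mathbb H),Sp(p,q)),\quad(E_{6(-26)},F_{4(-20)}).
\]
On a finite cover these products are direct. The group $C$ then acts on
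$\Ind_H^L\sigma$ through its action on $\sigma$, and $\R_+$ contributes a tensor
factor $L^2(\R_+)$. We drop either factor when convenient.

\section{Decay of matrix coefficients}

Assume $pq\neq0$. Pairing idempotents of opposite signs gives $\min(p,q)$
commuting copies of a subgroup $H_2$ of $H$, isomorphic to $\Spin(1,d)$ (to $\R$
if $d=1$). Their boosts span a maximal split torus of $H$, with coordinates
$t_j$. Let $\rho_L(h)$, $\rho_H(h)$ be the half sums of positive roots evaluated
at the Cartan projections of $h\in H$, and put $|h|=\sum|t_j|$. The nonzero
weights of the torus have the same multiplicities in $\fh$ and in $\fl/\fh$,
except that $\pm t_j$ occurs $d-1$ times in $\fh$ and once in $\fl/\fh$.
Therefore
\begin{equation}\label{E:beta}
2\rho_H(h)-\rho_L(h)=\beta|h|,\qquad\beta=\frac{d-2}{2}.
\end{equation}

Call an irreducible unitary representation $\sigma$ of $H$ \emph{subcritical} if
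$H$ is compact, or if its $K\cap H$-finite matrix coefficients are
$O(e^{-(\beta+\theta)|h|})$ for some $\theta>0$. For $d=1$ every $\sigma$ is
subcritical. For $d=2$ every infinite dimensional $\sigma$ is, since its
coefficients decay exponentially. For $l=2$ and $d\geq2$ the exceptions are, in
the notation of the appendix, the $J_d(\eta,\mu)$ with $\mu\geq\hf$. The next
lemma describes the remaining infinite dimensional representations. We write
$a_t=\exp tY$ for the boost in $H_2$.

\begin{lem}\label{L:decay}
Let $d\in\{4,8\}$, $l\geq3$, and let $\sigma$ be a nontrivial irreducible unitary
representation of $H'$. The following estimates hold for
$w,w'\in\sigma^\infty$, with constants bounded by continuous seminorms.
\begin{enumerate}[(i)]
\item $\la\sigma(h)w,w'\ra=O(e^{-\beta|h|})$, and no $J_d(\eta,\mu)$ with
$\mu>\hf$ is weakly contained in $\sigma|_{H_2}$.
\item There are a sesquilinear form $b$ and $\theta>0$ such that
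\[
\la\sigma(a_t)w,w'\ra=e^{-\beta t}\bigl(b(w,w')+O(e^{-\theta t})\bigr),
\qquad t\geq0.
\]
\item If $J_d(\eta,\hf)\subset\sigma|_{H_2}$, the last entry of $\eta$ is zero.
Only such types $\eta$ of $\Spin(d-1)$ occur in the quotient of $\sigma^\infty$
by $\ker b=\{w'\mid b(\cdot,w')=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $-1\in H_2$ splits $\sigma$ into eigenspaces $\sigma_\pm$. Let $\fs$
be its $(-1)$-eigenspace in $\fh$. It is a nonzero sum of spin modules, so $Y$
has the eigenvalues $\pm\hf$ on it. As $\fs+[\fs,\fs]$ is an ideal, a vector
orthogonal to $\fs\sigma^\infty$ is fixed by $H'$ and hence zero. Thus
$\fs\sigma_-^\infty$ is dense in $\sigma_+$, where
$\sigma_-^\infty=\sigma_-\cap\sigma^\infty$.

By (A1), $\sigma_-$ is tempered for $H_2$. Its smooth coefficients are therefore
$O((1+|h|)e^{-(\beta+1/2)|h|})$ on $H_2$ \cite{CHH}. For $Z\in\fs$,
\begin{equation}\label{E:move}
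\la\sigma(h)Zw,w'\ra=-\la\sigma(h)w,(\Ad(h)Z)w'\ra .
\end{equation}
So a dense subspace of $\sigma$ has coefficients $O((1+|h|)e^{-\beta|h|})$ on
$H_2$. These are dominated by the positive spherical function $\varphi_\mu$ for
each $\mu>\hf$. By Cowling's theorem \cite{Co}, domination on a dense subspace
implies
\[
|\la\sigma(h)w,w'\ra|\leq\dim\kappa\,\dim\kappa'\,\|w\|\|w'\|\varphi_\mu(h),
\qquad h\in H_2,
\]
for all vectors of $\Spin(d)$-types $\kappa,\kappa'$. Let $\mu\to\hf$, and note
that $\varphi_{1/2}\asymp e^{-\beta|h|}$. Applying the resulting operator bound
to each of the commuting copies of $H_2$, and summing over types, gives (i).

By dominated convergence in the spectral decomposition of $\sigma|_{H_2}$, the
limit $b(w,w')$ of $e^{\beta t}\la\sigma(a_t)w,w'\ra$ exists, and only
subrepresentations $J_d(\eta,\hf)$ contribute to it. Let $\fn_H$ be the sum of
the positive eigenspaces of $\ad Y$ in $\fh$. The element $Y$ is integral over
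the Harish-Chandra image of the centre of $U(\fh)$. Hence some nonzero
polynomial in $Y$ acts on $\sigma^\infty$ like an element of $\fn_HU(\fh)$.
Apply it to $w'$ and move the factor from $\fn_H$ to the other side. We find
that $\la\sigma(a_t)w,w'\ra$ solves a fixed differential equation with constant
coefficients and right hand side $O(e^{-(\beta+1/2)t})$. Variation of constants
gives (ii).

Finally, let $E$ be the projection onto a subrepresentation $J=J_d(\eta,\hf)$.
With a basis $Z_j$ of $\fs$ consisting of eigenvectors of $Y$, put
\[
\Phi:\sigma_-^\infty\to\fs^*\otimes J^\infty,\qquad
\Phi(w)=\sum Z_j^*\otimes EZ_jw .
\]
This map is $H_2$-equivariant, and it is nonzero because $J\subset\sigma_+$. If
$Z_j$ has eigenvalue $-\hf$, then \eqref{E:move} gives
$\la\sigma(a_t)Z_jw,w'\ra=o(e^{-\beta t})$ for $w'\in\sigma^\infty$. By the
uniform bound, the same holds for all $\Spin(d)$-finite $w'$. Hence all
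$\Spin(d)$-finite coefficients of the image of $\Phi$ are
$o(e^{(1/2-\beta)t})$, and this image contains no $J_d(\eta',1)$. By (A2), the
last entry of $\eta$ is zero. The assertion about $\ker b$ follows from (A1).
\end{proof}

\section{The absolutely continuous spectrum}

Let $\epsilon$ run through the sequences of $p$ signs $+$ and $q$ signs $-$. The
point $x_\epsilon=\sum\epsilon_jc_j$ equals $k_\epsilon e_{p,q}$ for some
$k_\epsilon\in K$. Conjugation by $k_\epsilon$ turns a representation $\sigma$
of $H$ into a representation $\sigma_\epsilon$ of the stabiliser of
$x_\epsilon$, a group which contains $M$.

\begin{defin}\label{D:A}
For a unitary representation $\sigma$ of $H$ put
\[
\cA(\sigma)=\int_{\widehat L}\tau\otimes\cM_\tau(\sigma)\,d\tau ,
\]
where $d\tau$ is the Plancherel measure of $L$ and $\cM_\tau(\sigma)$ is as
follows.
\begin{enumerate}[(a)]
\item If $\tau$ is the principal series with parameters
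$(\delta,i\lambda)\in\widehat M\times i\fa^*$, then
\[
\cM_\tau(\sigma)=\bigoplus_\epsilon\Hom_M(\delta,\sigma_\epsilon).
\]
\item Let $d=1$, and let $\tau$ be parabolically induced from a representation
$\tau_1$ of $L_1=L\cap(GL^+(2,\R)^a\times GL(1,\R)^{l-2a})$ that is square
integrable modulo the centre. Then
\[
\cM_\tau(\sigma)=\bigoplus_{\epsilon:\ \epsilon_{2j-1}\geq\epsilon_{2j}\ (j\leq a)}
(\ov{\tau_{1,\epsilon}}\otimes\sigma_\epsilon)^{K_\epsilon}.
\]
Here $K_\epsilon$ is the stabiliser of $x_\epsilon$ in $K\cap L_1$. On a block
where $\epsilon_{2j-1}\neq\epsilon_{2j}$ this group is $\{\pm1\}$, and
$\tau_{1,\epsilon}$ is obtained from $\tau_1$ by replacing the factor of each
such block by its central character.
\item Let $d=2k-1\geq3$, $l=2$, and let $\tau|_{L'}$ be the discrete series
$D_\kappa$ with lowest $K$-type $\kappa$. If $pq=0$, then
$\cM_\tau(\sigma)=(\ov\tau\otimes\sigma)^K$. If $p=q=1$, then $\cM_\tau(\sigma)$
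is the direct integral of the multiplicity spaces in $\sigma$ of those unitary
principal series $I_d(\eta,i\mu)$ for which
\begin{equation}\label{E:inter}
\kappa_1\geq\eta_1\geq\kappa_2\geq\dots\geq\kappa_{k-1}\geq|\eta_{k-1}|
\geq|\kappa_k|,\qquad\eta_j-\kappa_j\in\mathbb Z .
\end{equation}
\end{enumerate}
\end{defin}

These cases cover almost all $\tau$. For even $d$ only (a) occurs. We first deal
with (c) when $H$ is noncompact; for compact $H$ it is Frobenius reciprocity.

\begin{lem}\label{L:ds}
Let $d\geq3$ be odd, $p=q=1$, and $\sigma\in\widehat{H'}$. Then $D_\kappa$
occurs in $\Ind_{H'}^{L'}\sigma$ once if $\sigma$ is a unitary principal series
$I_d(\eta,i\mu)$ satisfying \eqref{E:inter}, and does not occur otherwise.
\end{lem}

\begin{proof}
Let $B\supset B_H$ be the minimal parabolic subgroups of $L'$ and $H'$ defined
by $Y$, with nilradicals $\fn=\fn_H\oplus\R Z$ and $\fn_H$. Suppose that
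$\sigma=I_d(\eta,i\mu)$. By Fourier transformation along $\R Z$, the
representation $\Ind_{B_H}^B(\eta\otimes e^{i\mu})$ is the sum of the two
representations $W_\eta$ and $W_{\eta^\vee}$ of (A3), where $\eta^\vee$ is
$\eta$ with the last sign changed. The $W_\eta$ are the atoms of the Plancherel
measure of $B$. Decomposing $L^2(L')$ under $L'\times B$, we see that the
multiplicity of $D_\kappa$ in $\Ind_B^{L'}W_\eta$ equals that of $W_\eta$ in
$D_\kappa|_B$. Now (A3) gives the result.

The other possibility is $\sigma=J_d(\eta,\mu)$ with $\mu>0$ and
$\eta_{k-1}=0$. Suppose that $D_\kappa$ occurs. Evaluating at the identity,
first in $\Ind\sigma$ and then in $\sigma\subset I_d(\eta,-\mu)$, we get a
nonzero $B_H$-map $\xi:D_\kappa^\infty\to\eta$ with
$\xi(a_tv)=e^{ct}\xi(v)$, $c=\frac{d-1}2-\mu$. The functions
$\psi_v(y)=\xi(\exp(yZ)v)$ have polynomial growth of fixed degree and satisfy
$y\psi_v'=c\psi_v-\psi_{Yv}$. Their Fourier transforms are therefore smooth away
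from $0$. The value at a nonzero point is a continuous Whittaker map of type
$\eta$, and vanishes by (A3). So the $\psi_v$ are polynomials of bounded degree.
Their top coefficient $\xi(Z^jv)$ kills $\fn D_\kappa^\infty$ and has exponent
$c-j<\frac d2$. This contradicts the square integrability of $D_\kappa$.
\end{proof}

\begin{pro}\label{P:sub}
If $\sigma$ is subcritical, then $\Ind_H^L\sigma\simeq\cA(\sigma)$. In the
situation of Lemma~\ref{L:decay}, $\Ind_H^L\sigma$ contains $\cA(\sigma)$.
\end{pro}

\begin{proof}
For $F\in C_c^\infty(L)$ and a $K\cap H$-finite vector $w$ of $\sigma$, put
$[F,w](g)=\int_HF(gh)\sigma(h)w\,dh$. These vectors span a dense subspace of
$\Ind_H^L\sigma$, and
\begin{equation}\label{E:ip}
\la[F,w],[F',w']\ra=\int_H\la F(\cdot\,h),F'\ra_{L^2(L)}\la\sigma(h)w,w'\ra\,dh .
\end{equation}
Let $\sigma$ be subcritical and let $\Xi$ be Harish-Chandra's function on $L$.
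By \eqref{E:beta}, $\Xi(h)\la\sigma(h)w,w'\ra$ is integrable over $H$. In a
tempered representation, coefficients of unit vectors with given $K$-types are
bounded by a fixed multiple of $\Xi$ \cite{CHH}. Hence $F\mapsto[F,w]$ extends
to all right $K$-finite $F\in L^2(L)$, and we may insert the Plancherel formula
$L^2(L)=\int\tau\otimes\ov\tau\,d\tau$ into \eqref{E:ip}. It follows that
\begin{equation}\label{E:T}
[F,w]\mapsto(\tau(F)\otimes w)_\tau
\end{equation}
extends to a unitary equivalence of $\Ind_H^L\sigma$ with
$\int\tau\otimes(\ov\tau\otimes_H\sigma)\,d\tau$. Here $\ov\tau\otimes_H\sigma$
is the separated completion of the tensor product of the spaces of finite
vectors for the form
\begin{equation}\label{E:form}
\int_H\ov{\la\tau(h)v,v'\ra}\,\la\sigma(h)w,w'\ra\,dh .
\end{equation}

We compute this space for $\tau=\Ind_P^L\tau_1$ as in (a) or (b), where
$P=L_1U$. Consider all measurable sections that are bounded on $K$ and take
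their values there in a finite sum of $K\cap L_1$-types. By Harish-Chandra's
integral formula for $\Xi$, they satisfy
\[
\int_K|\la v(h^{-1}k),v'(k)\ra|\,dk=O(\Xi(h)).
\]
So \eqref{E:form} extends to these sections and is continuous under bounded
convergence almost everywhere. We may thus replace $K$-finite sections by
sections with compact support in the open $H$-orbits of $L/P$, without changing
the completion.

The open orbits are the $Hk_\epsilon^{-1}P$, with $\epsilon$ as in
Definition~\ref{D:A}. The isotropy group $H_\epsilon$ is conjugate to the
stabiliser of $x_\epsilon$ in $L_1$. Write $\la\tau(h)v,v'\ra$ as a sum of
integrals over these orbits and apply Fubini's theorem. This shows that
\[
\ov v\otimes w\mapsto\Bigl(\int_{H/H_\epsilon}
\ov{v(yk_\epsilon^{-1})}\otimes\sigma(y)^{-1}w\,dy\Bigr)_\epsilon
\]
is an isometry into
$\bigoplus_\epsilon\ov{\tau_1}\otimes_{H_\epsilon}\sigma$. Shrinking the support
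of $v$ to a base point shows that its range is dense. In case (a), $H_\epsilon$
is conjugate to $M$, and we obtain $\cM_\tau(\sigma)$.

In case (b), $H_\epsilon$ is conjugate to the product of $K_\epsilon$ with one
boost group $\{\exp tY\}$ for each indefinite block. The finite vectors of the
discrete series of such a block form the space $\C[Y]v_0$, with $v_0$ of extreme
weight $\pm k$. Since $Y\ov v\otimes w+\ov v\otimes Yw$ is a null vector, we may
replace this factor by $\C v_0$. Integration over the boosts then gives the
operator $\int(\cosh\frac t2)^{-k}\sigma(\exp tY)\,dt$. It is positive and
injective, because the Fourier transform of $(\cosh\frac t2)^{-k}$ is a positive
multiple of $|\Gamma(\frac k2+is)|^2$. The completion is therefore again
isomorphic to $\cM_\tau(\sigma)$. With Lemma~\ref{L:ds}, this proves the first
assertion.

In the situation of Lemma~\ref{L:decay}, formula \eqref{E:ip} still extends to
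$F$ in the Harish-Chandra Schwartz space. Fix $\delta$ and use the compact
picture. Let $v$ be a smooth section with compact support in the open orbits,
and let $u(\lambda)$ be a smooth family of smooth sections with compact support
in an open Weyl chamber. There is a Schwartz function with Fourier transform
$u(\lambda)\otimes\ov v$ on this series and zero on the others
\cite[Theorem 2.6.1]{BP}. For such functions the integral \eqref{E:ip} is over a
compact set. The computation above applies to them and embeds $\cA(\sigma)$ in
$\Ind_H^L\sigma$.
\end{proof}

\section{Cones of rank two}

In this section $d\geq2$ and $p=q=1$, so that $L'/H'$ is de Sitter space. The
group $M=\Spin(d)$ is maximal compact in $H'$.

\begin{defin}\label{D:D}
Let $\sigma=J_d(\eta,\mu)$ be unitary, with $\mu\geq\hf$. Let $m$ be the number
of nonzero entries of $\eta$, so that $\mu\leq\mu_0:=\frac{d-1}2-m$. Put
\[
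\cD(\sigma)=\bigoplus_{\delta,k}J_{d+1}(\delta,\mu-\hf-k).
\]
The sum is over the $\delta\in\widehat M$ containing $\eta$ and the integers $k$
such that either
\begin{enumerate}[(i)]
\item $0\leq k<\mu-\hf$, and $\mu<\mu_0$ or $\delta_{m+1}=0$; or
\item $k=0$, $\mu=\mu_0$ and $\delta_{m+1}>0$.
\end{enumerate}
Here $J_{d+1}(\delta,0)$ means $I_{d+1}(\delta,0)$. For all other
$\sigma\in\widehat{H'}$ put $\cD(\sigma)=0$.
\end{defin}

\begin{pro}\label{P:two}
For every $\sigma\in\widehat{H'}$,
\[
\Ind_{H'}^{L'\times\R_+}\sigma\simeq
\cA(\sigma)\oplus\bigl(\cD(\sigma)\otimes L^2(\R_+)\bigr).
\]
\end{pro}

\begin{proof}
By Proposition~\ref{P:sub} we may assume that $\sigma=J_d(\eta,\mu)$ with
$\mu\geq\hf$. We work on $L'$ and put $\rho=\frac d2$, $I=I_{d+1}$. If $b_t$ is
the boost commuting with $M$, then $L'=K\{b_t\}H'$, with Jacobian $\cosh^dt$.

\emph{Step 1: the continuous spectrum.} The multiplicity space of a $K$-type
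$\kappa$ in $\Ind\sigma$ is $L^2(\R,\Hom_M(\kappa,\sigma),\cosh^dt\,dt)$. The
Casimir operator acts on it by
\begin{equation}\label{E:cas}
\partial_t^2+d\tanh t\,\partial_t+\Omega_M+\frac{C_1+C_2\sinh t}{\cosh^2t},
\end{equation}
where $\Omega_M$ is the Casimir operator of $M$ and $C_1,C_2$ are constant
matrices. After removing the weight, this is
$\partial_t^2-\rho^2+\Omega_M$ plus an exponentially decreasing matrix
potential. By short range scattering theory it has no singular continuous
spectrum, and its absolutely continuous part is equivalent to
$\partial_t^2-\rho^2+\Omega_M$.

The non-atomic part of $\Ind\sigma$ consists of irreducible representations
$I(\delta,\lambda)$ with $\lambda^2\in\R$. On these the Casimir operator is
$\lambda^2-\rho^2+\Omega_M(\delta)$, and $\kappa$ occurs once if
$\delta\subset\kappa$ and not at all otherwise. Compare the two descriptions by
induction on the norm of $\delta$, taking for $\kappa$ a smallest $K$-type
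containing $\delta$. Its other $M$-types have smaller norm, except for the Weyl
conjugate $w\delta$. If $w\delta\neq\delta$, then by (A1) neither type occurs in
$\sigma$, so neither series occurs. If $w\delta=\delta$, we get $2[\sigma:\delta]$
copies of $\int_0^\infty I(\delta,i\lambda)\,d\lambda$. This gives
$\cA(\sigma)$.

\emph{Step 2: an upper bound for the discrete spectrum.} By Lemma~\ref{L:ds}, an
irreducible subrepresentation is a quotient of some $I(\delta,\lambda)$ with
$\Re\lambda\geq0$. Evaluation at the identity gives a continuous $H'$-map
$\phi:I(\delta,\lambda)^\infty\to\sigma^\infty$ with
\begin{equation}\label{E:L2}
\int_K\int_\R\|\phi(b_tkv)\|^2\cosh^dt\,dt\,dk<\infty .
\end{equation}
The orbits of $H'$ in the flag manifold $S^d$ are two hemispheres and the
equator. On sections supported in a hemisphere $H'/M$ we have
$\phi(v)=\int_{H'}\sigma(h)\phi_0(v(h))\,dh$ for an $M$-map $\phi_0$. As $b_t$
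contracts the hemisphere to its centre, $e^{(\rho-\lambda)|t|}\phi(b_tv)$ tends
to a nonzero multiple of $\phi_0(\int_{\R^d}v)$, the integral being taken in the
noncompact picture. Thus \eqref{E:L2} forces $\phi_0=0$.

Consequently $\phi$ factors through jets of finite order along the equator.
Filter these by the order of vanishing. The graded piece of order $j$ is
\begin{equation}\label{E:jets}
\bigoplus_{\eta'\subset\delta}I_d(\eta',\lambda+\hf+j).
\end{equation}
The map $\phi$ is nonzero on the piece whose order $k$ is the transversal order
of $\phi$. By uniqueness of Langlands parameters, $\eta\subset\delta$ and
$\lambda=\mu-\hf-k$. Moreover $\phi$ is unique up to a scalar.

\emph{Step 3: existence.} Let $(\delta,k)$ be as in Definition~\ref{D:D}.
Suppose that $I_d(\eta,\mu)$ has the same infinitesimal character as a summand
$I_d(\eta',\mu')$ of \eqref{E:jets} with $j<k$. Since $0<\mu'<\mu$, the number
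$\mu$ occurs among the $|\eta'_n+\frac{d-1}2-n|$ but not among the
$\eta_n+\frac{d-1}2-n$. The latter include all nonnegative numbers
$\mu_0-1,\mu_0-2,\dots$, so $\mu=\mu_0$. Counting the entries that are at least
$\mu_0$ gives $\eta'_{m+1}\neq0$, and hence $\delta_{m+1}\neq0$. This is
excluded for $k>0$. Therefore $I_d(\eta,\mu)$ is a direct summand of the module
of $k$-jets, and a nonzero $\phi$ exists.

Near the equator, and in the smooth topology,
\[
b_tv=e^{-(\rho+\lambda)|t|}\bigl(v_\pm+O(e^{-|t|})\bigr),\qquad t\to\pm\infty,
\]
where $v_\pm$ has $M$-type $\delta$ or $w\delta$. This proves \eqref{E:L2} when
$\lambda>0$. If $\lambda=0$ we are in case (ii). Then $\phi(v_\pm)=0$ by (A1),
and \eqref{E:L2} holds again. The image of $I(\delta,\lambda)$ in $\Ind\sigma$
is a unitarisable quotient, so it is $J_{d+1}(\delta,\lambda)$.

\emph{Step 4: the remaining parameters.} Let $\phi\neq0$. For $K$-finite $v$,
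the function $\phi(b_tv)$ is a component of an eigenfunction of \eqref{E:cas}.
It is therefore analytic and has a convergent expansion in exponentials times
polynomials as $t\to\infty$. Choose an exponent $\lambda_1-\rho$ whose real part
is maximal over all $v$. Let $\iota$ be the involution defining $H'$. If
$\Ad(b_t)Z=e^{-t}Z$, then
\[
\phi(b_tZv)=e^{-t}\sigma(Z+\iota Z)\phi(b_tv)-e^{-2t}\phi(b_t(\iota Z)v).
\]
So the coefficient of this exponent factors through the coinvariants of these
elements $Z$. Hence there is an $M$-type $\delta^1$ of $\sigma$ such that
$I(\delta^1,\pm\lambda_1)$ and $I(\delta,\lambda)$ have the same infinitesimal
character.

Step 2 leaves two cases that do not appear in Definition~\ref{D:D}. In the
first, $\lambda=0$ and $w\delta=\delta$. Comparing infinitesimal characters
gives $\lambda_1=0$, and \eqref{E:L2} fails. In the second, $\lambda>0$,
$\mu=\mu_0$, $\delta_{m+1}\neq0$ and $k\geq1$. Then
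$\lambda=\rho-(m+1+k)$ occurs twice in the infinitesimal character. This forces
$\delta^1=\delta$, which by (A1) is not a type of $\sigma$.
\end{proof}

\section{The critical case}

\begin{pro}\label{P:crit}
In the situation of Lemma~\ref{L:decay}, $\Ind_H^L\sigma\simeq\cA(\sigma)$.
\end{pro}

The proof is by induction on $l$ and uses three lemmas. Put
$\cH=\Ind_H^L\sigma$. Let $P=L_1U$ be the parabolic subgroup of $L$ that
preserves the linear form $x_1=(x|c_1)$ up to a scalar. The group $U$ is
abelian, of dimension $d(l-1)$. The open set $\{x_1\neq0\}$ of $X$ is
$U\times X_1$, where $X_1=X\cap(\R c_1\oplus V(c_1,0))$ consists of two
$L_1$-orbits. Let $\cH_1$ be the representation of $L_1$ on $L^2$-sections over
$X_1$ of the bundle defined by $\sigma$.

We move the base point to $o=v_{1l}+\sum_{1<j<l}\pm c_j$, with
$0\neq v_{1l}\in V_{1l}$, and take $Y=Y_l-Y_1$. Then $P_H=P\cap H$ is the
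parabolic subgroup of $H$ with nilradical $\fn_H$. The image of $\fn_H$ in
$\fl_1$ is the sum $\fn_1$ of the positive eigenspaces of $\ad Y$ in $\fl_1$.
Each $u\in U$ lies in some $Ka_tK$ with $e^t\asymp1+|u|^2$, and
$2\rho_L(Y)=\dim U$.

Let $\cV\subset\cH^\infty$ be the space of smooth equivariant functions
$f:L\to\sigma^\infty$ with compact support modulo $H$, and put
\[
\cV_1=\{f\in\cV\mid f(P)\subset\ker b\}.
\]
For $s>0$ and $x\in X_1$ define
\[
N_s(f)=\int_U\la uf,f\ra(1+|u|^2)^{-s}\,du,\qquad Rf(x)=\int_Uf(ux)\,du .
\]
The second integral converges because the orbit $Ux$ is closed.

\begin{lem}\label{L:geo}
The representation $\cH$ is tempered. As $s\to0$, we have $N_s(f)=O(1/s)$ for
$f\in\cV$, and $N_s(f)\to\|Rf\|_{\cH_1}^2<\infty$ for $f\in\cV_1$.
\end{lem}

\begin{proof}
Let $f$ be supported in $Eo$, with $E\subset L$ compact. At a point
$g_1o=gg_2o$ with $g_1,g_2\in E$, the integrand of $\la gf,f\ra$ is
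\begin{equation}\label{E:integrand}
\la\sigma(h)f(g_2),f(g_1)\ra,\qquad h=g_1^{-1}gg_2\in H .
\end{equation}
The Cartan projection of $h$ is at bounded distance from that of $g$. For a
larger compact set $E'$,
\[
\vol(Eo\cap gEo)\leq\mathrm{const}\int_H\vol_L(E'\cap gE'h^{-1})\,dh .
\]
The integrand is $O(e^{-2\rho_L(g)})$ and is supported in a set of measure
$O(e^{2\rho_H(h)})$. Lemma~\ref{L:decay}(i) and \eqref{E:beta} now give
$\la gf,f\ra=O(e^{-\rho_L(g)})$. So $\cH$ is tempered \cite{CHH}. Also
$\la uf,f\ra=O((1+|u|)^{-\dim U})$, which gives the bound on $N_s$.

Now take $g=u\in Ka_tK$. Write $h=k_1a_th_2$ with $k_1$ in a maximal compact
subgroup of $H$ and $h_2\in H$ bounded. On the dual of $V^{(l)}$, the operator
$e^{-t}u$ is within $O(e^{-t/2})$ of a rank one operator with image $\R x_1$,
namely its quadratic term in $\log u$. Since $u=g_1k_1a_th_2g_2^{-1}$, it is also
within $O(e^{-t/2})$ of one with image $\R\,g_1k_1x_1$ and norm bounded below.
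Thus $g_1k_1$ is within $O(e^{-t/2})$ of $P$. For $f\in\cV_1$,
Lemma~\ref{L:decay}(ii) then shows that \eqref{E:integrand} is
$O(e^{-(\beta+\theta)t})$ for some $\theta>0$. The integral over $U\times X$
defining $N_0(f)$ therefore converges absolutely. It equals $\|Rf\|^2$ by
Fubini's theorem.
\end{proof}

The group $L$ has one conjugacy class of Cartan subalgebras, and its irreducible
tempered representations are the unitary principal series. Write
$\cH=\int\pi\otimes\cN_\pi\,d\nu(\pi)$. Choose, measurably in $\pi$, a unitary
principal series $\tau_\pi$ of $L_1$ with
\[
\pi=\Ind_{\ov P}^L\tau_\pi=L^2(U,\tau_\pi).
\]
Call $\pi$ regular or singular according to its infinitesimal character. For
singular $\pi$, use the Weyl group to arrange that a root orthogonal to this
character occurs in $U$. With $|u|$ suitably normalised,
\[
A_sv=\int_Uv(u)(1+|u|^2)^{-s}\,du
\]
is the value at the identity of the Knapp--Stein operator applied to a flat
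section. This operator converges weakly for $\Re s>0$ and continues
meromorphically on smooth vectors. It is a product of rank one operators, and
its composition with the opposite operator is the inverse of the corresponding
Plancherel factor \cite[Ch.~10]{Wa}. For $\Spin(1,d+1)$ this factor is a
constant times $\prod_j((\delta_j+\frac d2-j)^2-\lambda^2)$. It follows that
$A_s$ is holomorphic at $0$ with $A_0\neq0$ when $\pi$ is regular, and has a
pole at $0$ when $\pi$ is singular.

\begin{lem}\label{L:jensen}
For $\nu$-almost every $\pi$, the infinitesimal character is regular. For
$f\in\cV_1$,
\[
\int\|A_0f_\pi\|^2\,d\nu(\pi)\leq\|Rf\|^2 .
\]
\end{lem}

\begin{proof}
The function $e^{-y|u|^2}$ is the Fourier transform of a probability density.
Parseval's formula and Jensen's inequality give, for $v\in L^2(U,\tau_\pi)$,
\[
\Bigl\|\int_Uv(u)e^{-y|u|^2}du\Bigr\|^2\leq\int_U\la\pi(u)v,v\ra e^{-y|u|^2}du .
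\]
Average against the probability measure $\Gamma(s)^{-1}y^{s-1}e^{-y}dy$, apply
Jensen's inequality again, and integrate over $\pi$. We obtain
\[
\int\|A_sf_\pi\|^2\,d\nu(\pi)\leq N_s(f),\qquad f\in\cV .
\]
By Lemma~\ref{L:geo} and Fatou's lemma,
$\liminf_{s\to0}s\|A_sf_\pi\|^2<\infty$ almost everywhere. So $A_sf_\pi$ has no
pole at $0$. Apply this to a countable set of $f$ that is dense in $\cH$ and
stable under a countable dense subgroup of $L$. For singular $\pi$, the leading
Laurent coefficient of the Knapp--Stein operator is a nonzero intertwining
operator, hence injective. The singular $\pi$ thus form a null set. A second
application of Fatou's lemma gives the inequality.
\end{proof}

Let $\Sigma$ be a Borel set of regular $\pi$ on which $A_0$ is bounded by a
fixed Sobolev norm. Countably many such sets cover almost all $\pi$. The map
\[
T:\cV\to\cT=\int_\Sigma\tau_\pi\otimes\cN_\pi\,d\nu(\pi),\qquad
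Tf=(A_0f_\pi)_\pi,
\]
is continuous. It satisfies $T(yf)=\Delta_P^{1/2}(y)\,y\,Tf$ for $y\in P$, where
$U$ acts trivially on $\cT$.

\begin{lem}\label{L:dense}
The space $T\cV_1$ is dense in $\cT$.
\end{lem}

\begin{proof}
The $\tau_\pi$ are pairwise inequivalent, so the closure of $T\cV$ has the form
$\int\tau_\pi\otimes\cN'_\pi\,d\nu$. Every nonzero smooth vector of $\pi$ has a
translate on which $A_0$ does not vanish. As $\cV$ is $L$-invariant and dense,
$\cN'_\pi=\cN_\pi$ almost everywhere. It therefore suffices to show that the
projection $T'$ of $T$ onto $\cT'=(T\cV_1)^\perp$ is zero.

The vector $T'f$ depends only on $f|_P$ modulo $\ker b$. By Bruhat's form of
Frobenius reciprocity \cite{Br},
\[
T'f=\int_{P/P_H}\Delta_P^{1/2}(y)\,y\,\xi(f(y))\,dy ,
\]
where $\xi$ maps $\sigma^\infty/\ker b$ to the distribution vectors of $\cT'$
and
\[
h\,\xi(w)=\Delta_P^{1/2}(h)\Delta_{P_H}^{-1}(h)\,\xi(\sigma(h)w),\qquad h\in P_H .
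\]
From the definition of $b$, the algebra $\fn_H$ acts trivially on
$\sigma^\infty/\ker b$ and $Y$ acts by $\beta$. Hence $\xi(w)$ is killed by
$\fn_1$, and by \eqref{E:beta} its $Y$-weight is
\[
\rho_L(Y)-\rho_{L_1}(Y)-2\rho_H(Y)+\beta=-\rho_{L_1}(Y).
\]

Let $z$ be the central element of $U(\fl_1)$ whose Harish-Chandra image is the
product of all roots of $\fl_\C$. On vectors killed by $\fn_1$ it acts through
the centraliser of $Y$. This centraliser has the direct factor
$\R Y\oplus\mathfrak{so}(d)$, coming from the subalgebra $\mathfrak{so}(1,d+1)$
attached to $c_1,c_l$. By Lemma~\ref{L:decay}(iii) and interlacing, every
$\Spin(d)$-type occurring in $\xi(w)$ has last entry zero. After the
$\rho$-shift, the infinitesimal character of $\R Y\oplus\mathfrak{so}(d)$ on such
a component has two zero coordinates. It is thus orthogonal to a root of
$\mathfrak{so}(1,d+1)_\C$, and so $z\,\xi(w)=0$. It follows that $zT'f=0$. But
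$z$ is injective on $\cT^\infty$, because every $\pi\in\Sigma$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:crit}]
By Lemmas~\ref{L:jensen} and~\ref{L:dense}, $Rf\mapsto Tf$ extends to an
$L_1$-equivariant contraction with dense range from a subrepresentation of
$\cH_1$ to $\cT$. Hence $\cT$ is equivalent to a subrepresentation of $\cH_1$.

Up to compact factors and $L^2(\R_+)$, the space $\cH_1$ is the sum of two
induced representations of the kind under study, for the signatures $(p-1,q)$
and $(p,q-1)$. Each is given by Definition~\ref{D:A}(a). For a definite
signature this is Proposition~\ref{P:sub}. For signature $(1,1)$ it follows from
Proposition~\ref{P:two}, because Lemma~\ref{L:decay} shows that $\cD$ vanishes
on almost every component of $\sigma|_{H_2}$. Otherwise it is the induction
hypothesis, since a noncompact simple subgroup of $H'$ has no fixed vector in
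$\sigma$.

So $\cH_1$ has Lebesgue spectrum, and the principal series with parameter
$\delta$ has multiplicity $\sum_\epsilon\dim\Hom_M(\delta,\sigma_\epsilon)$.
Thus $\nu$ is absolutely continuous and $\dim\cN_\pi\leq\dim\cM_\pi(\sigma)$.
In other words, $\cH$ is contained in $\cA(\sigma)$. Proposition~\ref{P:sub}
gives the opposite inclusion.
\end{proof}

\section{The branching law and the intertwining operator}

One case is left: $d\geq2$, $l\geq3$, $pq\neq0$, and $\sigma$ trivial on $H'$.
Let $P_a=M_aA_aN_a$ be a parabolic subgroup of $L$ with $a$ blocks of rank two
and $l-2a$ blocks of rank one. The group $M_a$ acts on a product of $a$ de
Sitter spaces. By Proposition~\ref{P:two}, the discrete part of the $L^2$-space
of this product is $\cD(1)^{\otimes a}$, where $1=J_d(0,\frac{d-1}2)$. Put
\[
\cS_{p,q}=\bigoplus_{a=1}^{\min(p,q)}\binom{l-2a}{p-a}
\int_{\fa_a^*/(\mathfrak S_a\times\mathfrak S_{l-2a})}
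\Ind_{P_a}^L\bigl(\cD(1)^{\otimes a}\otimes e^{i\lambda}\bigr)\,d\lambda .
\]

\begin{lem}\label{L:triv}
$L^2(X)\simeq\cA(1)\oplus\cS_{p,q}$.
\end{lem}

\begin{proof}
The involution defining $H$ is $-1$ on $\fa$. The Plancherel theorem for
symmetric spaces \cite{De,BS} therefore gives one series for each association
class of parabolic subgroups $P=M_PA_PN_P$. This series is the integral of
$\Ind_P^L(\xi_P\otimes e^{i\lambda})$ over $\fa_P^*$ modulo its Weyl group. Here
$\xi_P$ is the sum, over the open $P$-orbits in $X$, of the discrete parts of
the $L^2$-spaces of the corresponding symmetric spaces of $M_P$.

The open orbits are labelled by the signatures $(p',q')$ of the blocks. The rank
condition for the existence of discrete series \cite{OM} reads
$p'+q'-1=\min(p',q')$. So each block has rank one or signature $(1,1)$. For
$P_a$ there are $\binom{l-2a}{p-a}$ such orbits, and $a=0$ gives $\cA(1)$.
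\end{proof}

\begin{defin}\label{D:S}
Let $\sigma$ be a unitary representation of $H_{p,q}$.
\begin{enumerate}[(a)]
\item If $d=1$ or $pq=0$, put $\cS(\sigma)=0$.
\item If $d\geq2$ and $p=q=1$, write
$\sigma=\int_{\widehat{H'}}\sigma'\otimes\cN_{\sigma'}\,d\nu(\sigma')$, with $C$
acting on $\cN_{\sigma'}$, and put
\[
\cS(\sigma)=\int_{\widehat{H'}}\cD(\sigma')\otimes\cN_{\sigma'}\otimes
L^2(\R_+)\,d\nu(\sigma').
\]
\item If $d\geq2$, $pq\neq0$ and $l\geq3$, put
$\cS(\sigma)=\cS_{p,q}\otimes\sigma^{H'}$. The space of $H'$-fixed vectors is
viewed here as a representation of $L/L'\R_+=H/H'$.
\end{enumerate}
\end{defin}

\begin{theo}[The branching law]\label{T:main}
Let $\Pi$ be any unitary representation of $\uG$, and let $\sigma_{p,q}$ be its
little group representations \eqref{E:mackey}. With $\cA$ and $\cS$ as in
Definitions~\ref{D:A} and~\ref{D:S},
\[
\Pi|_G\simeq\bigoplus_{l=0}^r\ \bigoplus_{p+q=l}\Ind_{Q_l}^G
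\bigl(\cA(\sigma_{p,q})\oplus\cS(\sigma_{p,q})\bigr).
\]
For almost every irreducible representation $\tau$ of $L_l$ on the right,
$\Ind_{Q_l}^G\tau$ is irreducible and determines $l$ and $\tau$. Its
multiplicity in $\Pi|_G$ is therefore the sum, over $p+q=l$, of the
multiplicities of $\tau$ in $\cA(\sigma_{p,q})\oplus\cS(\sigma_{p,q})$.
\end{theo}

\begin{proof}
By \eqref{E:stages}, we must show that
$\Ind_H^L\sigma\simeq\cA(\sigma)\oplus\cS(\sigma)$. Both sides commute with
direct integrals, so we may take $\sigma$ irreducible. If $d=1$ or $pq=0$, apply
Proposition~\ref{P:sub}. Otherwise, for $l=2$ apply Proposition~\ref{P:two}. Let
$l\geq3$. If $\sigma$ is trivial on $H'$, it extends to $L$, so
$\Ind_H^L\sigma=L^2(X)\otimes\sigma$ and Lemma~\ref{L:triv} applies. If not, use
Proposition~\ref{P:sub} for $d=2$ and Proposition~\ref{P:crit} for $d=4,8$.

For the second assertion we use the reduction to real infinitesimal character
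(\cite[Theorem 16.10]{Kn}, \cite[Theorem 10.7]{BS}). Every irreducible unitary
representation is induced from some $\xi\otimes e^{i\lambda}$ on the Levi
subgroup centralising $\lambda$, with $\xi$ irreducible unitary of real
infinitesimal character. Conversely, such induced representations are
irreducible and determine $(\xi,\lambda)$ up to conjugacy.

Let $\tau$ have parameter $(\lambda_1,\dots,\lambda_l)$. Then
$\Ind_{Q_l}^G\tau$ is induced from $(\lambda_1,\dots,\lambda_l,0,\dots,0)$.
Because of the factor $L^2(\R_+)$, the spectral measure class is invariant under
a common translation of the $\lambda_j$. So almost everywhere all $\lambda_j$
are nonzero. The centraliser of the parameter then lies in the Levi factor of
$Q_l$, and exactly $r-l$ coordinates vanish. The assertion follows.
\end{proof}

For highest weight representations the little group data can be computed from
the Harish-Chandra module $\cX$. The translations make $\cX$ a module over the
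polynomial ring $\C[V]$. Let $\mathfrak m_l$ be the ideal of the point $e_l$.
The space $\cX/\mathfrak m_l\cX$ is, up to a Cayley transform, the isotropy
representation studied by H.~Yamashita \cite{Ya}. The $L^2$-model in the proof
below is that of \cite{VR,Cl,HN}. Lowest weight representations are obtained by
complex conjugation.

\begin{theo}\label{T:hw}
Let $\Pi$ be an irreducible unitary highest weight representation of $\uG$.
Exactly one $\sigma_{p,q}$ is nonzero, and it has $(p,q)=(l,0)$. As a
representation of the compact group $K=H_{l,0}$ it is
$\sigma=\cX/\mathfrak m_l\cX$. Hence
\[
\Pi|_G\simeq\int_{\widehat{L_l}}
\Ind_{Q_l}^G\tau\otimes\Hom_K(\tau,\cX/\mathfrak m_l\cX)\,d\tau .
\]
On smooth compactly supported sections $f:G\to\sigma$, a unitary equivalence is
given by the convergent integrals
\begin{equation}\label{E:hw}
T_\tau f(g)=\int_{L_l}\Delta_{Q_l}^{1/2}(y)\,\tau(y)\otimes f(gy)\,dy .
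\end{equation}
\end{theo}

\begin{proof}
By Lemma~\ref{L:rank}(ii), only one rank $l$ occurs. Let $F$ be the lowest type
of $\Pi$. It is stable under the algebra $\mathfrak b$ of those complex vector
fields from $\uG$ that vanish at $ie$. Since $V_\C$ is a complement of
$\mathfrak b$, we have $\cX=\C[V]F$. For a linear vector field $Z\in\fg$, the
field $Z-iZe$ belongs to $\mathfrak b$, and in the model \eqref{E:mackey} it
acts as $e^{-\tr}Ze^{\tr}$. So $F'=e^{\tr}F$ is an irreducible finite
dimensional $\fg$-module of sections. These are smooth and homogeneous, and
their values span each fibre. The trace is negative on an open cone in every
orbit with $q>0$, so square integrability forces $q=0$.

Evaluation at $e_l$ now maps $\cX/\mathfrak m_l\cX$ onto $\sigma$. For
injectivity, let $v\in F'$ vanish at $e_l$. It suffices to find a polynomial map
$\psi:V\to F'$ with $\psi(e_l)=v$ such that $\psi(x)$ vanishes at $x$ for all
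$x\in Ge_l$. Indeed, $\psi$ then represents zero in $\cX$, and
$v-\psi\in\mathfrak m_l\otimes F'$.

The Peirce reflections are realised in $\uG$. They fix $e_l$, preserve $F'$, and
act on $\fg$ by $\exp(2\pi i\ad Y_j)$. By Schur's lemma they act on $F'$ as
multiples of $\exp(2\pi iY_j)$. We may therefore assume that the weights of $v$
under $Y_1,\dots,Y_l$ lie in one class $\gamma+\mathbb Z^l$. Near $e_l$, Gauss
elimination writes $x\in Ge_l$ as $n\sum_{j\leq l}s_jc_j$, with $n$ unipotent
and $n,s_j$ rational in $x$. The map
\[
x\mapsto\prod_js_j^{-\gamma_j}\cdot n\exp\Bigl(\sum_j(\log s_j)Y_j\Bigr)v
\]
is then rational and regular at $e_l$. Clearing denominators gives $\psi$.

The decomposition follows from \eqref{E:stages} and \eqref{E:T} with $H=K$, and
\eqref{E:hw} is the composition of these two equivalences.
\end{proof}

\begin{rem}
At the discrete Wallach point $l\frac d2$, the representation $\sigma$ is
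trivial. Only the spherical principal series of $L_l$ then occur, each once,
with density $|c^{(l)}(\lambda)|^{-2}$, where $c^{(l)}$ is the $c$-function of
the cone of rank $l$. This recovers the decomposition of \cite{MS}, by an
operator that needs no analytic continuation. If $\cX$ is an irreducible
generalised Verma module, then $l=r$ and $\sigma=F|_K$.
\end{rem}

\begin{rem}
The noncompact little groups do occur. For the three matrix families and
$p+q<r$, theta lifting in the stable range \cite{Ho,Li} produces from any
irreducible unitary representation of $O(p,q)$, $U(p,q)$ or $Sp(p,q)$ a
representation $\Pi$ which has it, up to duality and a character, as its only
little group representation. Sahi's representations on scalar $L^2$-spaces of
indefinite orbits \cite{Sa} exhibit the binomial multiplicities of
Lemma~\ref{L:triv}. If $\Pi$ is induced from a unitary representation $\pi$ of
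the Levi factor of the Siegel parabolic subgroup, then
$\sigma_{p,q}=\pi|_{H_{p,q}}$ for $p+q=r$, and the others vanish.

Two questions are not answered here. We do not compute the $\sigma_{p,q}$ of a
general irreducible $\Pi$ from its Langlands parameters. Also, the operator
\eqref{E:T} is established only for subcritical representations; in the other
cases Theorem~\ref{T:main} determines the unitary equivalence class.
\end{rem}

\appendix

\section{Representations of Lorentz groups}

Let $n\geq2$ and $\rho=\frac{n-1}2$. Normalise the boost $a_t=\exp tY$ of
$\Spin(1,n)$ so that $\ad Y$ has eigenvalues $0,\pm1$. Representations of
compact spin groups are denoted by their highest weights, and are called
integral if they factor through the orthogonal group. For
$\delta\in\widehat{\Spin(n-1)}$, let $I_n(\delta,\lambda)$ be the principal
series. It is unitary for imaginary $\lambda$, and its infinitesimal character
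has the coordinates $\delta_j+\rho-j$ and $\lambda$. For $\Re\lambda>0$ it has a
unique irreducible quotient $J_n(\delta,\lambda)$.

\smallskip
(A1) The non-tempered irreducible unitary representations are the
$J_n(\delta,\lambda)$ with $\delta$ integral and $0<\lambda\leq\rho-m$, where
$m$ is the number of nonzero entries of $\delta$. If $\lambda=\rho-m$, every
$\Spin(n)$-type $\kappa$ of $J_n(\delta,\lambda)$ has $\kappa_{m+1}=0$. The form
\[
\lim_{t\to\infty}e^{(\rho-\lambda)t}\la a_tv,v'\ra
\]
on $J_n(\delta,\lambda)$ exists, is nonzero, and factors in each variable
through a quotient of type $\delta$. The irreducible tempered representations
are the summands of the unitary principal series and, for even $n$, the discrete
series. For odd $n$ the unitary principal series are irreducible. See
\cite{Hi,Kn}.

\smallskip
(A2) Let $n\geq4$ be even and let $\delta$ be integral with nonzero last entry.
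Then every composition factor of the tensor product of $J_n(\delta,\hf)$ with
the spin module has the form $J_n(\delta',1)$. Indeed, $J_n(\delta,\hf)$ is the
quotient of $I_n(\delta,\hf)$ by the sum of the two discrete series. Its tensor
product with the spin module is, in the Grothendieck group, the sum of its
translates by the weights $(\pm\hf,\dots,\pm\hf)$. All translated parameters are
dominant. At $\lambda=1$ the translate is zero or a Langlands quotient. At
$\lambda=0$ it is zero, because $I_n(\delta',0)$ is the sum of the two limits of
discrete series.

\smallskip
(A3) Let $n=2k\geq4$. Let $B$ be a minimal parabolic subgroup, with unipotent
radical $N$, and let $\chi$ be a nontrivial unitary character of $N$. The
infinite dimensional irreducible unitary representations of $B$ are
\[
W_\eta=\Ind_{\Spin(n-2)N}^B(\eta\otimes\chi).
\]
The discrete series $D_\kappa$, for which $|\kappa_k|\geq1$, restricts to $B$ as
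the multiplicity free sum of the $W_\eta$ such that $\eta$ satisfies
\eqref{E:inter} and $\eta_{k-1}$ has a fixed sign, determined by $\kappa_k$ and
$\chi$. The same $\eta$ make up the space of $(N,\chi)$-coinvariants of
$D_\kappa^\infty$. This is proved by G.~Liu, Y.~Oshima and J.~Yu
\cite[\S3]{LOY}.

\end{document}
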